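\documentclass[12pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ket}{\lvert}{\rangle}
\DeclarePairedDelimiter{\bra}{\langle}{\rvert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HS}{\mathcal{H}}
\newcommand{\alg}{\mathcal{A}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\graphs}{\mathcal{G}(D,\mathcal{C}_0)}
\newcommand{\re}{\operatorname{Re}}

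\title{Lieb-Robinson bounds and the optimal Markov exponent for thermal states of long-range interacting spins and fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the conditional mutual information in Gibbs states of lattice spins and fermions with polynomially decaying interactions, at arbitrary temperature.
Suppose that the terms of range at least $r$ have total strength $r^{-\alpha}$ per site, with $\alpha$ larger than the dimension $D$.
Then the conditional mutual information between a fixed region and everything beyond distance $r$ is at most $r^{-\nu+o(1)}$, where $\nu=2\alpha-\alpha D/(\alpha+D)$.
An example shows that this exponent is optimal for $D\geq2$ at low temperature, so the classical exponent $2\alpha$ fails for quantum systems.
The proof combines a new entropy inequality, which turns Lieb-Robinson bounds into Markov bounds, with an idea of Teufel and Wessel for controlling the size of supports in long-range Lieb-Robinson bounds.
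\end{abstract}

\tableofcontents

\section{Introduction}

Thermal states inherit from their Hamiltonian a form of locality that survives phase transitions.
In a classical Gibbs distribution with finite-range interactions, a region $A$ is independent of a distant region $C$ once the spins in the remaining region $B$ are known.
The quantum version of this \emph{Markov property} is the smallness of the conditional mutual information
\[
 I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC).
\]
It implies that $A$, if lost, can be restored from $B$~\cite{FR}, and it is a basic ingredient in the preparation of Gibbs states~\cite{CR}.

We consider the state $\rho=\e^{-\beta H}/\Tr\e^{-\beta H}$ of a Hamiltonian $H=\sum_{Z\subset\Lambda}\Phi(Z)$ on a finite $D$-dimensional lattice $\Lambda=A\sqcup B\sqcup C$, and we write $r$ for the distance between $A$ and $C$.
For \emph{short-range} interactions, the conditional mutual information vanishes if the terms commute and $r$ exceeds their range~\cite{BP}.
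It decays rapidly in one dimension~\cite{KB,Ku} and at high temperature~\cite{BLMT,KYL}.
At arbitrary temperature and in any dimension, nearly exponential decay was shown by Kuwahara~\cite{Ku} for fixed $A$ and $C$.
Exponential decay for fixed $A$ and large $C$, which is called the \emph{local} Markov property, is due to Chen and Rouz\'e~\cite{CR} and was improved by Yang~\cite{Ya}.

For \emph{long-range} interactions the decay can only be polynomial, and the problem is to find the exponent.
To describe it, take two-body interactions on a box in $\Z^D$ with $\norm{\Phi(\{x,y\})}\leq J\,\abs{x-y}^{-\zeta}$ and put $\alpha=\zeta-D$.
The main text covers many-body interactions and more general graphs.
For classical spins, the conditional law of $A$ depends on $C$ only through a field of size $r^{-\alpha}$.
Hence $I(A:C|B)\lesssim r^{-2\alpha}$ at every temperature.
The known quantum results at arbitrary temperature are far from this.
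Rosa-Ruiz, Scandi, Capel and Alhambra~\cite{RSCA} obtain a temperature-dependent exponent, with a prefactor that is exponential in $\abs A$ and linear in $\abs C$.
Yang~\cite{Ya} obtains a prefactor polynomial in $\abs A$, together with an exponent smaller than $\alpha-D$ for $\alpha>D$ and an inverse power of $\log r$ for $\alpha\leq D$.

This paper determines the exponent for $\alpha>D$.
For every $\beta>0$ and $\varepsilon>0$ we show that
\begin{equation}\label{eq:intro}
 I(A:C|B)\leq K^{\abs A}\,r^{-\nu+\varepsilon}
 \qquad\text{with}\qquad
 \nu=2\alpha-\frac{\alpha D}{\alpha+D},
\end{equation}
where $K$ depends neither on the regions nor on $\Lambda$, see Theorem~\ref{thm:main}.
Theorem~\ref{thm:lower} shows that $\nu$ cannot be increased if $D\geq2$ and the temperature is low.
For van der Waals interactions in the plane, where $\zeta=6$ and $D=2$, the exponent of~\cite{Ya} is $14/11$, the classical one is $8$, and $\nu=20/3$.
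We also obtain a polynomial prefactor with the exponent $\min\{2\alpha-D,\,4\alpha-4D\}$, and polynomial decay for all $\alpha>0$.
What remains open is listed in Section~\ref{sec:comments}.

Our starting point is the work of Teufel and Wessel~\cite{TW} on Lieb-Robinson bounds for long-range interacting fermions.
As in~\cite{FGCG,MKN,EMNY}, they treat the long-range terms as a perturbation of a finite-range dynamics.
Their new idea is to exchange the roles of the two operators in the resulting commutators.
The size of the support then appears as a factor in front of an interaction term, where the interaction norm absorbs it, and the estimate can be iterated.
We use this idea to bound commutators with \emph{extensive} sums of interaction terms in Proposition~\ref{prop:LR}.

A similar exchange underlies our passage from dynamics to entropies.
The proofs in~\cite{CR,Ya} have to pay for the energy that a local operator can inject into the state.
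This cost grows exponentially with $\beta$ times the energy and degrades the exponent.
In Lemma~\ref{lem:loss} we let the dynamics act instead on the Kraus operators of the channel that erases $A$.
The cost is then a matrix inverse that depends on this channel alone.

We fix notation in Section~\ref{sec:framework} and prove the entropy inequality in Section~\ref{sec:transfer}.
Section~\ref{sec:exponent} contains the upper bounds and Section~\ref{sec:lower} the matching example.
Section~\ref{sec:comments} treats slower decay.
The remaining proofs are given in the appendices.

\section{Mathematical framework}\label{sec:framework}

\subsection{Lattice and operator algebras}

We work in the setting of~\cite{TW}.
For $D\in\N$ and $\mathcal C_0\geq1$, let $\graphs$ be the class of finite connected graphs $\Lambda$ whose graph distance $d$ satisfies
\[
 \abs{\{y\in\Lambda: d(x,y)=R\}}\leq\mathcal C_0\,R^{D-1}
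 \qquad\text{for all $x\in\Lambda$ and $R\geq1$.}
\]
The neighbourhood $X_R=\{y:d(y,X)\leq R\}$ of a set $X$ then has at most a constant times $\abs X R^D$ sites for $R\geq1$.

Each site carries either a spin of dimension $q_0$ or $\log_2q_0$ fermionic modes.
The operators supported in $X$ form the algebra $\alg_X$.
A fermionic operator is \emph{even} if it commutes with the parity, and all spin operators count as even.
An even operator commutes with every operator of disjoint support.

\subsection{Interactions and dynamics}

An interaction $\Phi$ assigns an even self-adjoint operator $\Phi(Z)\in\alg_Z$ to each $Z\subset\Lambda$.
Its decay is measured by
\[
 \norm{\Phi}_{\alpha,1}=\sup_{x\in\Lambda}\sum_{Z\ni x}\abs Z\,(1+\diam Z)^\alpha\,\norm{\Phi(Z)}.
\]
The number of sites in a term is not restricted.
The two-body interactions from the introduction have a uniformly bounded norm for every $\alpha<\zeta-D$.
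We consider
\[
 H=H_0+\sum_{Z\subset\Lambda}\Phi(Z),\qquad
 \tau_t(O)=\e^{\I tH}O\e^{-\I tH},\qquad
 \rho=\frac{\e^{-\beta H}}{\Tr\e^{-\beta H}},
\]
where $H_0$ is a sum of even self-adjoint on-site terms.
None of our constants depends on~$H_0$.

The only dynamical input is the following finite-range bound, which extends a result of~\cite{MKN}.

\begin{proposition}[{\cite[Proposition~1]{TW}}]\label{prop:finite}
Let $\alpha>D$ and $J>0$.
There is $v\geq1$ such that the following holds for all $\Lambda\in\graphs$, all $\Phi$ with $\norm\Phi_{\alpha,1}\leq J$ and all $R_0\geq1$.
Let $\tau^<$ be generated by $H_0$ and the terms with $\diam Z<R_0$.
Then
\[
 \norm{[\tau^<_t(O),O']}\leq2\,\norm O\,\norm{O'}\,\min\{\abs X,\abs Y\}\,\e^{v\abs t-d(X,Y)/R_0}
\]
for all $O\in\alg_X$ and $O'\in\alg_Y$, one of which is even.
\end{proposition}

\subsection{Conditional mutual information}

Given a partition $\Lambda=A\sqcup B\sqcup C$ with $A$ and $C$ non-empty, we write the Hilbert space as $\HS_A\otimes\HS_B\otimes\HS_C$ and set $q=\dim\HS_A=q_0^{\abs A}$.
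For fermions we use the Jordan-Wigner transformation with the order $A,B,C$.
Then $\alg_A$ is the algebra of the first factor and $\alg_{A\cup B}$ that of the first two.
In an even state, the fermionic entropies of $B$, $AB$ and $BC$ agree with those of the tensor factors, because the even operators of these regions are the same in both pictures and the odd ones have zero expectation.

We abbreviate $I(\rho)=I(A:C|B)_\rho$ and denote the relative entropy by $D(\cdot\Vert\cdot)$.
Strong subadditivity gives
\begin{equation}\label{eq:trivial}
 0\leq I(\rho)\leq2\log q,
\end{equation}
and it shows that $I(\rho)$ can only increase if sites are moved from $B$ to $C$.

Let $P_1,\dots,P_m$ with $m=q^2$ be the Weyl operators on $\HS_A$.
They are unitary, and up to phases they form a group.
The map $\mathbb E(O)=\frac1m\sum_jP_jOP_j^*$ is the normalized partial trace over $A$, so that
\begin{equation}\label{eq:twirl}
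 \norm{O-\mathbb E(O)}\leq\max_j\,\norm{[O,P_j]}.
\end{equation}

\section{From Lieb-Robinson bounds to the Markov property}\label{sec:transfer}

The results of this section hold for arbitrary finite-dimensional systems.
The first one bounds the relative entropy lost in a channel in terms of real-time evolutions.

\begin{lemma}\label{lem:loss}
Let $\mathcal N(\omega)=\sum_{j=1}^mG_j\omega G_j^*$ be a channel on $\HS$ such that the operator $G=\sum_jG_j\otimes\bra j$ from $\HS\otimes\mathbb C^m$ to the output space is invertible.
For faithful states $\rho$ and $\rho'$ put $\hat\rho=\rho\otimes\unit$, $\hat\rho'=\rho'\otimes\unit$ and
\[
 F_t=\hat\rho^{-\I t}\,G^*G\,\hat\rho^{\I t},\qquad
 F'_t=\hat\rho'^{-\I t}\,G^*G\,\hat\rho'^{\I t}.
\]
Then
\[
 D(\rho\Vert\rho')-D(\mathcal N\rho\Vert\mathcal N\rho')
 \leq\frac\pi2\int_\R\frac{\Tr\bigl[\hat\rho\,(F_t-F'_t)\,(F'_t)^{-1}\,(F_t-F'_t)\bigr]}{\sinh^2\pi t}\dd t.
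\]
\end{lemma}

\begin{proof}
The states $\sigma=\mathcal N\rho=G\hat\rho G^*$ and $\sigma'=\mathcal N\rho'$ are faithful.
Define
\[
 c(z)=\sigma^{-z}G\hat\rho^z,\qquad
 c'(z)=\sigma'^{-z}G\hat\rho'^z,\qquad
 b(z)=\Tr\bigl[\sigma\,c(z)\,c'(z)^{-1}\bigr]-1.
\]
The function $b$ is entire, bounded on vertical strips, and $b(0)=0$.
Since $\mathcal N$ preserves the trace, the partial trace of $G^*G$ over $\mathbb C^m$ is $\unit$.
Therefore
\[
 \partial_zb(0)=\Tr\bigl[\hat\rho\,G^*G\,(\log\hat\rho-\log\hat\rho')\bigr]-D(\sigma\Vert\sigma')
 =D(\rho\Vert\rho')-D(\sigma\Vert\sigma').
\]
This number is real, so $\re b(\I t)=O(t^2)$.
Integrate $b(z)/\sin^2\pi z$ along the boundary of the strip $0\leq\re z\leq\frac12$, with an indentation at the simple pole $z=0$.
Taking real parts gives
\begin{equation}\label{eq:strip}
 \partial_zb(0)=\pi\int_\R\frac{\re b(\I t)}{\sinh^2\pi t}\dd t+\pi\int_\R\frac{\re b(\frac12+\I t)}{\cosh^2\pi t}\dd t.
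\end{equation}

For $\re z=\frac12$ we have $c(z)c(z)^*=\sigma^{-z}\sigma\sigma^{-\bar z}=\unit$.
Hence $c(z)$ and $c'(z)$ are unitary there, and the second integral is not positive.
For $z=\I t$ we have $c'^*c'=F'_t$ and $c^*\sigma c=F_t\hat\rho F_t$.
The inequality $Y+Y^*\leq\unit+YY^*$ for $Y=cc'^{-1}$ thus yields
\[
 2\re b(\I t)\leq\Tr\bigl[\hat\rho\,F_t(F'_t)^{-1}F_t\bigr]-1.
\]
The partial traces of $F_t$ and $F'_t$ over $\mathbb C^m$ also equal $\unit$, so $\Tr\hat\rho F_t=\Tr\hat\rho F'_t=1$.
The right-hand side is therefore the numerator in the claim.
\end{proof}

Interpolation on a strip is a familiar tool in the theory of recovery maps~\cite{JRSWW,SBT}, where it gives lower bounds on the loss of relative entropy.
Upper bounds in terms of the cocycle $\rho'^{\I t}\rho^{-\I t}$ were derived in~\cite{Ya}.
They require moments of the relative modular operator, which do not appear in Lemma~\ref{lem:loss}.

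The erasure of $A$ itself does not have an invertible $G$.
We repair this by leaving a faint record of the applied Weyl operator.
A related regularization of the partial trace was used by Kuwahara~\cite{Ku}.

\begin{theorem}\label{thm:transfer}
Let $H$ be self-adjoint on $\HS_A\otimes\HS_B\otimes\HS_C$, with Gibbs state $\rho$ and dynamics $\tau$.
Let $\tau'$ be generated by a self-adjoint operator $H'$ that acts only on $\HS_A\otimes\HS_B$, and put
\begin{equation}\label{eq:gamma}
 \gamma^2=\frac\pi2\int_\R\frac{\max_j\norm{\tau_{\beta t}(P_j)-\tau'_{\beta t}(P_j)}^2}{\sinh^2\pi t}\dd t.
\end{equation}
Then, for every $\eta\in(0,1]$,
\[
 I(A:C|B)_\rho\leq\frac{q^2\gamma^2}\eta+2\eta\log\frac{\e q^2}\eta.
\]
\end{theorem}

\begin{proof}
Choose unit vectors $e_1,\dots,e_m$ in an auxiliary system $E=\mathbb C^m$ with $\langle e_j,e_k\rangle=1-\eta$ for $j\neq k$.
Their Gram matrix has the simple eigenvalue $m(1-\eta)+\eta$, and its other eigenvalues equal $\eta$.
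Let $G_j=m^{-1/2}P_j\otimes\ket{e_j}$.
Then $G$ is invertible, $G^*G\geq\eta/m$, and the entries of $G^*G$ are $m^{-1}\langle e_j,e_k\rangle P_j^*P_k$.

We apply Lemma~\ref{lem:loss} with the Gibbs state $\rho'$ of $H'$.
Each of the $m^2$ entries of $F_t-F'_t$ has norm at most $m^{-1}\max_j\norm{\tau_{\beta t}(P_j)-\tau'_{\beta t}(P_j)}$.
Hence
\[
 D(\rho\Vert\rho')-D(\mathcal N\rho\Vert\mathcal N\rho')\leq m\gamma^2/\eta.
\]
The state $\rho'$ is a product between $AB$ and $C$, and $\mathcal N$ does not act on $C$.
The left-hand side thus equals
\[
 I(AB:C)_\rho-I(ABE:C)_{\mathcal N\rho}+D(\rho_{AB}\Vert\rho'_{AB})-D(\mathcal N\rho_{AB}\Vert\mathcal N\rho'_{AB}),
\]
and the last difference is non-negative by data processing.
Finally, $\Tr_E\mathcal N\rho=\mathbb E(\rho)$ implies
\[
 I(ABE:C)_{\mathcal N\rho}=I(B:C)_\rho+I(E:C|AB)_{\mathcal N\rho}\leq I(B:C)_\rho+2S(E).
\]
The state of $E$ is a mixture of a pure state and the maximally mixed state, with weights $1-\eta$ and $\eta$.
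So $S(E)\leq\eta\log(\e m/\eta)$.
Since $I(A:C|B)=I(AB:C)-I(B:C)$, the claim follows.
\end{proof}

For small $\gamma$, the choice $\eta=q\gamma$ bounds the conditional mutual information by $q\gamma$ up to a logarithm.
The temperature enters only through the times that contribute to~\eqref{eq:gamma}.

\section{The Markov exponent for long-range interactions}\label{sec:exponent}

Applied directly, Theorem~\ref{thm:transfer} leads to the exponent $\alpha$.
To reach $\nu$ we treat the long terms in two different ways, depending on their distance from $A$.
Both require commutator bounds for a sum of many terms.
Adding up individual Lieb-Robinson bounds would cost $D$ powers of the distance.
The next proposition avoids this loss.
It is proven in Appendix~\ref{app:LR}.

\begin{proposition}\label{prop:LR}
Let $\alpha>D$ and $J,k,\varepsilon>0$.
There is $K>0$ such that the following holds for all $\Lambda\in\graphs$, all $\Phi$ with $\norm\Phi_{\alpha,1}\leq J$, all $H_0$ and all $L\geq2$.
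Let $W=\sum_{Z\subset S}\Psi(Z)$, where $S\subset\Lambda$ and $\Psi$ is an interaction with $\norm\Psi_{0,1}\leq w$, and assume $\norm W\leq L^kw$.
Then
\[
 \norm{[\tau_t(O),W]}\leq K\,L^\varepsilon\,w\,\abs X\,\norm O\,\bigl(1+\min\{d(X,S),L\}\bigr)^{-\alpha}
\]
for all $O\in\alg_X$ and $\abs t\leq(\log L)^2$.
\end{proposition}

The long terms close to $A$ form a perturbation $V$ of small norm.
Its effect on the conditional mutual information is of second order, and at this order only commutators matter.
The proof of this fact is given in Appendix~\ref{app:pert}.

\begin{proposition}\label{prop:pert}
There is an absolute constant $K$ with the following property.
Let $H_1$ and $V$ be self-adjoint on $\HS_A\otimes\HS_B\otimes\HS_C$, let $V(t)=\e^{\I tH_1}V\e^{-\I tH_1}$, and let $\rho_1$ and $\rho$ be the Gibbs states of $H_1$ and $H_1+V$ at $\beta=1$.
If
\[
 \norm V^4+\int_\R\e^{-\abs t}\norm{[V(t),V]}\dd t+\Bigl(\int_\R\e^{-\abs t}\max_j\norm{[V(t),P_j]}\dd t\Bigr)^2\leq\delta
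\]
for some $\delta\in(0,1]$, then
\[
 I(\rho)\leq4\,I(\rho_1)+K\,\delta\log(\e q/\delta).
\]
\end{proposition}

If $V$ is spread over $N$ sites with strength $w$ per site, the second summand is of order $Nw^2$, whereas $\norm V^2$ is of order $N^2w^2$.
This gain is needed for the optimal exponent.

\begin{theorem}\label{thm:main}
Let $D\in\N$, $\mathcal C_0\geq1$, $q_0\geq2$, $\alpha>D$ and $J,\beta,\varepsilon>0$.
Then there exists $K>0$ such that the following holds for all lattices $\Lambda\in\graphs$, all spin or fermion interactions with $\norm\Phi_{\alpha,1}\leq J$, all on-site Hamiltonians $H_0$, and all partitions $\Lambda=A\sqcup B\sqcup C$.
With $r=d(A,C)$ and $\nu=2\alpha-\alpha D/(\alpha+D)$,
\begin{align}
 I(A:C|B)_\rho&\leq K^{\abs A}\,r^{-\nu+\varepsilon}\label{eq:main-a}
\shortintertext{and}
 I(A:C|B)_\rho&\leq K\,\abs A^{4\alpha+5}\,r^{-\min\{2\alpha-D,\,4\alpha-4D\}+\varepsilon}.\label{eq:main-b}
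\end{align}
\end{theorem}

By~\cite{FR}, the same bounds hold for the infidelity with which $A$ can be restored by a channel acting on $A_r$.

\begin{proof}
We write $\lesssim$ for inequalities up to constants that depend only on the parameters in the first sentence of the theorem.
It suffices to take $\varepsilon\leq\frac12$ and to prove the bounds with $\varepsilon$ replaced by a fixed multiple of it.
By~\eqref{eq:trivial} we may assume that $r$ is large and that $\abs A\leq r^{1/2}$.
After enlarging $C$, the set $M=A\cup B$ equals $A_{r-1}$.

Call a term \emph{long} if its diameter is at least $r'=r^{1-\varepsilon}/\abs A\geq1$, and \emph{short} otherwise.
The long terms form an interaction whose $\norm\cdot_{0,1}$-norm is at most
\[
 w=J\,r'^{-\alpha}=J\,\abs A^\alpha\,r^{-\alpha+\alpha\varepsilon}.
\]
Any sum of long terms that meet $A_r$ has norm at most $\abs{A_r}\,w\leq r^{D+1}w$.
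So Proposition~\ref{prop:LR} applies to it with $L=r$.
Fix $R\in[1,r]$, let $V$ be the sum of the long terms that meet $A_R$, and let $\rho_1$ be the Gibbs state of $H_1=H-V$.

\emph{The Hamiltonian $H_1$.}
Let $H'$ consist of the on-site terms and the short terms contained in $M$.
Then $\tau'_s(P_j)\in\alg_M$ commutes with all terms contained in $C$.
The remaining terms of $H_1-H'$ form two sums.
The sum $W_1$ contains the long terms of $H_1$ that meet $M$, and $W_2$ contains the short terms that meet both $M$ and $C$.
By Duhamel's formula,
\[
 \norm{\e^{\I tH_1}P_j\e^{-\I tH_1}-\tau'_t(P_j)}\leq\sum_{i=1,2}\min\Bigl\{2,\ \abs t\sup_{\abs s\leq\abs t}\norm{[W_i,\tau'_s(P_j)]}\Bigr\}.
\]
Accordingly, the quantity~\eqref{eq:gamma} for the pair $H_1$, $H'$ is bounded by a sum $\gamma_1+\gamma_2$.

The terms of $W_1$ avoid $A_R$.
For $\abs s\leq(\log r)^2$, Proposition~\ref{prop:LR} gives $\norm{[W_1,\tau'_s(P_j)]}\lesssim r^\varepsilon\abs A\,wR^{-\alpha}$.
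Later times contribute at most a constant times $\e^{-\pi(\log r)^2/\beta}\lesssim r^{-2\alpha}$ to $\gamma_1$.
Hence
\[
 \gamma_1\lesssim r^\varepsilon\abs A\,wR^{-\alpha},\qquad\text{and}\qquad\gamma_1=0\quad\text{if $R=r$.}
\]
The terms of $W_2$ have distance at least $r-r'$ from $A$.
Proposition~\ref{prop:finite} with $R_0=r'$ gives $\norm{[W_2,\tau'_s(P_j)]}\lesssim\abs A^2r^D\,\e^{v\abs s-\abs Ar^\varepsilon}$.
We use this for $\abs s\leq\abs Ar^\varepsilon/2v$ and the bound $2$ for later times.
For some $c>0$ and large $r$, the result is
\[
 \gamma_2\lesssim\abs A^2r^D\,\e^{-c\abs Ar^\varepsilon}\lesssim q^{-1}r^{-2\alpha}.
\]
Since $\nu\leq2\alpha$, Theorem~\ref{thm:transfer} with $\eta=r^{-\nu}$ yields
\begin{equation}\label{eq:far}
 I(\rho_1)\lesssim q^2r^\nu\gamma_1^2+\abs A\,r^{-\nu}\log r.
\end{equation}

\emph{The perturbation $V$.}
We have $\norm V\leq\abs{A_R}\,w$.
Let $V(t)$ be the evolution under $H_1$ and $\abs t\leq(\log r)^2$.
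Proposition~\ref{prop:LR} with $W=V$ and $S=\Lambda$ gives $\norm{[V(t),P_j]}\lesssim r^\varepsilon\abs A\,w$.
Applied to the individual terms of $V(t)$, it also gives
\[
 \norm{[V(t),V]}\lesssim r^\varepsilon w\sum_{\substack{Z\text{ long}\\Z\cap A_R\neq\emptyset}}\abs Z\,\norm{\Phi(Z)}\leq r^\varepsilon\abs{A_R}\,w^2.
\]
Later times are again negligible.
Thus $\beta H_1$ and $\beta V$ satisfy the inequality assumed in Proposition~\ref{prop:pert} with $\delta$ equal to a constant times
\[
 \delta_R=r^{2\varepsilon}\bigl(\abs A^2R^Dw^2+\abs A^4R^{4D}w^4\bigr).
\]
If $\delta\leq1$ we apply that proposition and~\eqref{eq:far}, and otherwise we use~\eqref{eq:trivial}.
In both cases
\[
 I(\rho)\lesssim q^2r^\nu\gamma_1^2+\abs A\,(r^{-\nu}+\delta_R)\log r.
\]

For~\eqref{eq:main-a} take $R=r^{\alpha/(\alpha+D)}$.
Then
\[
 r^{-\alpha}R^{-\alpha}=R^Dr^{-2\alpha}=R^{-2\alpha-D}=r^{-\nu}
 \qquad\text{and}\qquad
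 R^{4D}r^{-4\alpha}=R^{-4\alpha}\leq r^{-\nu}.
\]
For~\eqref{eq:main-b} take $R=r$ and note that $\nu\geq2\alpha-D$.
\end{proof}

\section{Optimality of the exponent}\label{sec:lower}

The balance between $r^{-\alpha}R^{-\alpha}$ and $R^Dr^{-2\alpha}$ in the last proof is realized by an actual Hamiltonian.

\begin{theorem}\label{thm:lower}
Let $D\geq2$ and $\alpha>0$.
There exist $J$ and $\beta_0$ such that for every $\beta\geq\beta_0$ there is $c>0$ with the following property.
For all large $r\in\N$ there is a qubit interaction on $\Lambda=\{-2r,\dots,2r\}^D$ with $\norm\Phi_{\alpha,1}\leq J$ whose Gibbs state, with $H_0=0$, satisfies
\[
 I(A:C|B)_\rho\geq c\,r^{-\nu}(\log r)^{-5}
\]
for $A=\{0\}$ and $C=\{x\in\Lambda:d(0,x)\geq r\}$.
\end{theorem}

We describe the Hamiltonian here and prove the bound in Appendix~\ref{app:lower}.
Let $R=r^{\alpha/(\alpha+D)}$, and let $n$ be the smallest odd integer above $32(D+4\alpha+1)\log r$.
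Within distance $R$ of the origin, choose disjoint clusters $Y_1,\dots,Y_N\subset B$ of $n$ sites each, where $N\leq R^D$ is of order $R^D/n$.
Let $Q=\{r+1,\dots,2r\}^D\subset C$ and $g=r^{-\alpha}/n$.
In terms of Pauli matrices,
\begin{equation}\label{eq:example}
 H=-\sum_{\langle x,x'\rangle\subset Q}\sigma^3_x\sigma^3_{x'}
 -\sum_{i=1}^N\sum_{y\in Y_i}\sigma^3_y
 +g\,\Bigl(\sigma^3_0+\frac1{\abs Q}\sum_{x\in Q}\sigma^3_x\Bigr)\sum_{i=1}^N\prod_{y\in Y_i}\sigma^1_y,
\end{equation}
where the first sum runs over nearest neighbours.

The regions $A$ and $C$ do not interact with each other.
But the spin in $A$ and the magnetization of the ferromagnet $Q$ both displace the same collective mode in $B$, by an amplitude $\sqrt E$ with $E\approx Ng^2/n^2$.
Flipping a whole cluster costs much more than the thermal energy, so this mode is almost in a pure state.
Its entropy is of order $E\log(1/E)$, which is not additive in the two displacements, and a difference of order $E$ remains.

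Theorem~\ref{thm:lower} also shows that the linear dependence on $\gamma$ in Theorem~\ref{thm:transfer} is optimal.
A bound by $\gamma^p$ with $p>1$ would allow a smaller $R$ in the proof of Theorem~\ref{thm:main} and produce an exponent larger than $\nu$.

\section{Comments on slower decay and the remaining cases}\label{sec:comments}

For $\alpha\leq D$ our proof of Proposition~\ref{prop:LR} does not apply.
A logarithmic light cone as in~\cite{HK} is nevertheless enough for polynomial decay, under an assumption weaker than $\norm\Phi_{\alpha,1}\leq J$.

\begin{theorem}\label{thm:slow}
Let $q_0\geq2$, $\alpha,J,\beta>0$ and $0<\theta<\min\{1,\pi/(2\beta J)\}$.
There is $K>0$ such that
\[
 I(A:C|B)_\rho\leq K^{\abs A}\,d(A,C)^{-\theta\alpha}
\]
for all finite connected graphs, all partitions, all $H_0$, and all interactions with
\begin{equation}\label{eq:weak}
 \sup_{x\in\Lambda}\sum_{Z\ni x}\norm{\Phi(Z)}\sum_{y\in Z}\bigl(1+d(x,y)\bigr)^\alpha\leq J.
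\end{equation}
\end{theorem}

The proof is at the end of Appendix~\ref{app:LR}.
The many-body interactions of~\cite{Ya} are defined by $\sum_{Z\ni x,y}\norm{\Phi(Z)}\lesssim(1+d(x,y))^{-\zeta}$ and satisfy~\eqref{eq:weak} for every $\alpha<\zeta-D$.
For fixed $A$ and $D<\zeta\leq2D$, Theorem~\ref{thm:slow} thus improves the inverse-logarithmic decay found there to a power law.

We finally list what is not settled here.
We obtain the exponent $\nu$ only with a prefactor exponential in $\abs A$, and we do not determine the optimal exponent for $\alpha\leq D$.
The example needs long-range order in $C$, so we make no claim of optimality in one dimension or at high temperature.
It also uses terms acting on $O(\log r)$ sites.
One can instead replace each cluster by a single qubit with an on-site field of strength $n$, which is admissible as part of $H_0$.
The same proof then gives an example with two-body couplings bounded by a constant times $\abs{x-y}^{-D-\alpha}$, as in the introduction.
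We do not know the optimal exponent when both the number of sites per term and the on-site terms are bounded.

\appendix

\section{Proof of the Lieb-Robinson bound for extensive observables}\label{app:LR}

We use the following mixture of the range-splitting lemma~\cite[Lemma~2]{TW}, which goes back to~\cite{MKN}, and the usual Lieb-Robinson recursion.

\begin{lemma}\label{lem:split}
Let $H=H^<+H^{\mathrm n}+H^{\mathrm f}$ with self-adjoint summands, and let $\tau^<$ be generated by $H^<$.
For all operators $O$, $W$ and all $t\geq0$,
\[
 \norm{[\tau_t(O),W]}\leq\norm{[\tau^<_t(O),W]}
 +2\int_0^t\Bigl(\norm O\,\norm{[\tau_s(H^{\mathrm n}),W]}+\norm W\,\norm{[H^{\mathrm f},\tau^<_{t-s}(O)]}\Bigr)\dd s.
\]
\end{lemma}

\begin{proof}
Let $O_s=\tau^<_{t-s}(O)$ and $f(s)=[\tau_s(O_s),W]$.
By the Jacobi identity,
\[
 \dot f(s)=\I[\tau_s(H^{\mathrm n}),f(s)]-\I\bigl[\tau_s(O_s),[\tau_s(H^{\mathrm n}),W]\bigr]+\I\bigl[\tau_s([H^{\mathrm f},O_s]),W\bigr].
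\]
The first term generates a unitary conjugation.
So $\norm{f(t)}-\norm{f(0)}$ is at most the integral of the norms of the other two terms.
\end{proof}

Negative times are covered by replacing $H$ with $-H$.

\begin{proof}[Proof of Proposition~\ref{prop:LR}]
For bounded $L$ the claim follows from $\norm W\leq L^kw$, so let $L$ be large.
Put
\[
 T=(\log L)^2,\qquad R_0=L^{\varepsilon/(2D+2\alpha)},\qquad\ell=R_0(\log L)^3,
\]
and let $\tau^<$ be as in Proposition~\ref{prop:finite}.

We first estimate the terms far from $X$.
Following~\cite{TW}, we use Proposition~\ref{prop:finite} with the size of the interaction term rather than with $\abs X$.
For any interaction $\Xi$, any $O\in\alg_X$ and $\abs t\leq T$, this gives
\begin{equation}\label{eq:tails}
 \sum_{Y:\,d(X,Y)>\ell}\norm{[\tau^<_t(O),\Xi(Y)]}\leq\vartheta\,\abs X\,\norm O\,\norm\Xi_{0,1}
\end{equation}
with
\[
 \vartheta=2\,\e^{vT}\sup_x\sum_{y:\,d(x,y)>\ell}\e^{-d(x,y)/R_0}\lesssim R_0^D\,\e^{v(\log L)^2-(\log L)^3/2}.
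\]
Thus $\vartheta$ decays faster than every power of $L$.

Let $\phi(x)=(1+\min\{d(x,S),L\}/\ell)^{-\alpha}$, and write $\phi(X)=\sum_{x\in X}\phi(x)$.
Let $u$ be the smallest number such that
\[
 \norm{[\tau_t(O),W]}\leq u\,\norm O\,\phi(X)
\]
for all $X$, all $O\in\alg_X$ and all $\abs t\leq T$.
It is finite because $\phi\geq(1+L)^{-\alpha}$.

Given $X$, we apply Lemma~\ref{lem:split}.
We take for $H^{\mathrm n}$ the terms with $\diam Y\geq R_0$ and $d(X,Y)\leq\ell$, and for $H^{\mathrm f}$ the other terms with $\diam Y\geq R_0$.
The terms of $W$ within distance $\ell$ of a site $x$ have total norm $\lesssim\ell^Dw$, and they exist only if $\phi(x)\geq2^{-\alpha}$.
Together with~\eqref{eq:tails} for $\Xi=\Psi$, we get
\[
 \norm{[\tau^<_t(O),W]}\lesssim\ell^Dw\,\norm O\,\phi(X).
\]
By~\eqref{eq:tails} for $\Xi=\Phi$, the contribution of $H^{\mathrm f}$ is at most
\[
 2TL^kw\,\vartheta J\,\abs X\,\norm O\lesssim w\,\norm O\,\phi(X).
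\]

It remains to treat $H^{\mathrm n}$.
If $d(x,Y)\leq\ell$, $\diam Y\geq R_0$ and $z\in Y$, then
\[
 \phi(z)\leq\phi(x)\bigl(1+d(x,z)/\ell\bigr)^\alpha\leq\phi(x)\,(3\diam Y/R_0)^\alpha.
\]
We apply the definition of $u$ to each $\Phi(Y)$ and absorb the resulting factor $\abs Y$ in $\norm\Phi_{\alpha,1}$.
This gives
\[
 \norm{[\tau_s(H^{\mathrm n}),W]}\leq u\sum_{x\in X}\ \sum_{\substack{Y:\,d(x,Y)\leq\ell\\\diam Y\geq R_0}}\norm{\Phi(Y)}\,\phi(Y)\lesssim u\,\ell^DR_0^{-\alpha}\,\phi(X).
\]
Altogether, $u\lesssim\ell^Dw+T\ell^DR_0^{-\alpha}\,u$.
Since $\alpha>D$, the coefficient of $u$ on the right tends to zero as $L\to\infty$.
Hence $u\lesssim\ell^Dw$.
The claim follows from $\phi(x)\leq\ell^\alpha(1+\min\{d(x,S),L\})^{-\alpha}$ and $\ell^{D+\alpha}\lesssim L^\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Let $H'$ consist of all terms contained in $A\cup B$, and let $W$ be the sum of the terms that meet both $A\cup B$ and $C$.
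Put $\phi(x)=(1+d(x,C))^{-\alpha}$, and let $u(t)$ be the smallest number with $\norm{[\tau'_t(O),W]}\leq u(t)\norm O\phi(X)$ for all $X$ and $O\in\alg_X$.

Apply Lemma~\ref{lem:split} to $H'$, where $H^<$ contains only the terms of $H_0$, and $H^{\mathrm n}$ contains the interaction terms that meet $X$.
The commutator with $H^{\mathrm f}$ vanishes.
Assumption~\eqref{eq:weak} implies
\[
 \sum_{Z\ni x,\ Z\cap C\neq\emptyset}\norm{\Phi(Z)}\leq J\phi(x)
 \qquad\text{and}\qquad
 \sum_{Y\ni x}\norm{\Phi(Y)}\,\phi(Y)\leq J\phi(x).
\]
So $u(t)\leq2J+2J\int_0^tu(s)\dd s$ for $t\geq0$, and hence $u(t)\leq2J\e^{2J\abs t}$ for all $t$.
With $r=d(A,C)$, Duhamel's formula gives
\[
 \norm{\tau_t(P_j)-\tau'_t(P_j)}\leq\abs A\,r^{-\alpha}\bigl(\e^{2J\abs t}-1\bigr).
\]
Choose $\theta<\theta'<\min\{1,\pi/(2\beta J)\}$.
In~\eqref{eq:gamma} we use this bound for $\abs t\leq1$, and for $\abs t>1$ we combine it with $\min\{2,x\}\leq2x^{\theta'}$.
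The integral converges and $\gamma\lesssim\abs A\,r^{-\theta'\alpha}$.
Now apply Theorem~\ref{thm:transfer} with $\eta=r^{-\theta'\alpha}$.
\end{proof}

\section{Proof of the perturbation bound}\label{app:pert}

Extend $S$ and $I$ to positive operators by homogeneity of degree one.
For positive $\omega_1$, $\omega_2$ and a subsystem $X$, let
\[
 \chi_X=S\bigl((\omega_1+\omega_2)_X\bigr)-S\bigl((\omega_1)_X\bigr)-S\bigl((\omega_2)_X\bigr).
\]
This Holevo quantity is non-negative and increasing in $X$.
It is at most the entropy of the diagonal matrix with entries $\Tr\omega_1$ and $\Tr\omega_2$.
By definition,
\begin{equation}\label{eq:affine}
 I(\omega_1+\omega_2)-I(\omega_1)-I(\omega_2)=(\chi_{AB}-\chi_B)-(\chi_{ABC}-\chi_{BC}),
\end{equation}
and both brackets lie in $[0,\chi_{ABC}]$.

Relations of this kind underlie the usual continuity bounds for conditional entropies~\cite{Wi}.
We need a quadratic version.
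As in Glaeser's inequality for non-negative functions~\cite{Gl}, it follows by reflecting the perturbation and using $I\geq0$.

\begin{lemma}\label{lem:cont}
Let $\psi$ and $\psi'$ be operators with $\norm\psi_2=1$ and $\norm{\psi'-\psi}_2\leq b\leq1$, where $\norm\cdot_2$ is the Hilbert-Schmidt norm.
Then
\[
 I(\psi'\psi'^*)\leq2\,I(\psi\psi^*)+8\,b^2\log(\e q/b).
\]
\end{lemma}

\begin{proof}
The error term is increasing in $b$, so let $\varphi=\psi'-\psi$ have norm exactly $b$.
The diagonal matrix with entries $1$ and $b^2$ has entropy $h\leq2b^2\log(\e/b)$.
Put $\omega_\pm=(\psi\pm\varphi)(\psi\pm\varphi)^*$, so that $\omega_++\omega_-=2(\psi\psi^*+\varphi\varphi^*)$.
The Holevo quantity of $\omega_\pm$ is at most that of the purifications $\psi\pm\varphi$.
The latter equals $2S(\ket\psi\bra\psi+\ket\varphi\bra\varphi)\leq2h$.
Using~\eqref{eq:affine} twice,
\[
 I(\omega_+)\leq I(\omega_+)+I(\omega_-)\leq2I(\psi\psi^*+\varphi\varphi^*)+2h\leq2I(\psi\psi^*)+2I(\varphi\varphi^*)+4h.
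\]
Finally, $I(\varphi\varphi^*)\leq2b^2\log q$ by~\eqref{eq:trivial}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pert}]
All implicit constants in this proof are absolute.
By~\eqref{eq:trivial} we may assume that $\delta$ is small.
Subtracting a constant from $V$, we may also assume $\Tr\rho_1V=0$, while still $\norm V\lesssim\delta^{1/4}$.

Let $E_i$ and $p_i$ be the eigenvalues of $H_1$ and $\rho_1$ in a common eigenbasis.
For a function $f$, let $V_f$ have the matrix elements $f(E_i-E_j)V_{ij}$.
Suppose that $f$ is holomorphic near the strip $\abs{\operatorname{Im}\omega}\leq1$ and is bounded there by $M\e^{-(\re\omega)^2/2}$.
Then $V_f=\int\check f(t)V(t)\dd t$ with $\abs{\check f(t)}\lesssim M\e^{-\abs t}$.
By~\eqref{eq:twirl} and the hypothesis,
\begin{equation}\label{eq:filter}
 \norm{V_f}\lesssim M\delta^{1/4}
 \qquad\text{and}\qquad
 \norm{V_f-\mathbb E(V_f)}\lesssim M\delta^{1/2}.
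\end{equation}

\emph{Step 1: removing the high frequencies.}
Put $\Omega=\rho_1^{1/2}$.
Duhamel's formula and H\"older's inequality bound the second derivative of $\lambda\mapsto\e^{-(H_1+\lambda V)/2}$ in $\norm\cdot_2$ by $\frac14\norm V^2\norm{\e^{-(H_1+\lambda V)/2}}_2$.
Since $\Tr\rho_1V=0$, the partition function changes by a factor $1+O(\norm V^2)$.
Therefore
\[
 \norm{\rho^{1/2}-\Omega+V_h\Omega}_2\lesssim\delta^{1/2}
 \qquad\text{with}\qquad
 h(\omega)=\frac{1-\e^{-\omega/2}}\omega.
\]
Split $h=h_0+h_1$ with $h_0(\omega)=\e^{-\omega^2}h(\omega)$.
The measure $\mu=\sum_{i,j}\abs{V_{ij}}^2p_j\,\delta_{E_i-E_j}$ satisfies $\mu(\{-\omega\})=\e^{-\omega}\mu(\{\omega\})$.
Moreover, $h_1(-\omega)^2\e^{-\omega}=h_1(\omega)^2$ and
\[
 \Tr\rho_1[V,V(t)]=2\I\int_{\omega>0}(1-\e^{-\omega})\sin(\omega t)\dd\mu(\omega).
\]
With $\int_0^\infty\e^{-t}\sin(\omega t)\dd t=\omega/(1+\omega^2)$, it follows that
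\[
 \norm{V_{h_1}\Omega}_2^2=2\int_{\omega>0}h_1^2\dd\mu
 \lesssim\int_{\omega>0}\frac{\omega\,(1-\e^{-\omega})}{1+\omega^2}\dd\mu
 \leq\int_0^\infty\e^{-t}\norm{[V,V(t)]}\dd t\leq\delta.
\]

Next, $V_{h_0}\Omega=\Omega Y$ with $Y=V_f$ and $f(\omega)=\e^{\omega/2}h_0(\omega)$.
Let $X=Y+Y^*$.
Then $X=V_{f_0}$ with $f_0(\omega)=f(\omega)+f(-\omega)$, and $\Tr\rho_1X=0$.
By~\eqref{eq:filter}, $\norm X\leq\frac12$ for small $\delta$.
So
\[
 \rho_\pm=\Omega\,(\unit\pm X)\,\Omega
\]
are states with $\rho_\pm\geq\rho_1/2$ and $\rho_++\rho_-=2\rho_1$.
The operator $\psi=\Omega\,(\unit-X)^{1/2}\,\e^{(Y^*-Y)/2}$ satisfies $\psi\psi^*=\rho_-$ and $\norm{\psi-\Omega+\Omega Y}_2\lesssim\norm Y^2$.
Hence $\norm{\rho^{1/2}-\psi}_2\lesssim\delta^{1/2}$, and Lemma~\ref{lem:cont} gives
\begin{equation}\label{eq:step1}
 I(\rho)\leq2I(\rho_-)+O\bigl(\delta\log(\e q/\delta)\bigr).
\end{equation}

\emph{Step 2: the low frequencies.}
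By~\eqref{eq:affine} for the pair $\rho_\pm$ and $I(\rho_+)\geq0$,
\begin{equation}\label{eq:step2}
 I(\rho_-)\leq2I(\rho_1)+\Delta_++\Delta_-,
 \qquad
 \Delta_\pm=D(\rho_\pm\Vert\rho_1)-D\bigl((\rho_\pm)_{BC}\Vert(\rho_1)_{BC}\bigr).
\end{equation}
It remains to show $\Delta_\pm\lesssim\delta$.
We treat $\Delta_+$, and $\Delta_-$ follows on replacing $X$ by $-X$.

We use the resolvent representation of the relative entropy, as in~\cite{Pe,CV,Ya}.
For $s>0$ let $\mathcal J(O)=\rho_1O+sO\rho_+$, which is a positive operator on Hilbert-Schmidt space, and let $\norm Z_s^2=\langle Z,\mathcal J^{-1}Z\rangle$.
The integral formula for the logarithm gives
\[
 D(\rho_+\Vert\rho_1)=\int_0^\infty\Bigl(\norm{\rho_+}_s^2-\frac1{1+s}\Bigr)\dd s.
\]
Furthermore, for every $O$,
\[
 \norm{\rho_+}_s^2-\norm{\rho_+-\mathcal JO}_s^2=2\re\Tr\rho_+O-\langle O,\mathcal JO\rangle.
\]
If $O=\mathbb E(O)$, the right-hand side depends only on the marginals on $BC$.
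Its maximum over such $O$ is the analogue of $\norm{\rho_+}_s^2$ for these marginals.
Hence
\begin{equation}\label{eq:variational}
 \Delta_+=\int_0^\infty\min_{O=\mathbb E(O)}\norm{\rho_+-\mathcal JO}_s^2\dd s.
\end{equation}

Let $X'=V_{f_1}$ and $O_s=V_{f_2}$, where
\[
 f_1(\omega)=\e^{-\omega/2}f_0(\omega)
 \qquad\text{and}\qquad
 f_2(\omega)=\frac{f_1(\omega)}{\e^{-\omega}+s}.
\]
Then $\rho_+-\rho_1=X'\rho_1=\rho_1O_s+sO_s\rho_1$.
The bounds~\eqref{eq:filter} hold for $f_1$ with $M\lesssim1$, and for $f_2$ with $M\lesssim1/(1+s)$.
For the trial operator $O=(\unit+\mathbb E(O_s))/(1+s)$ one finds
\[
 (1+s)\,(\rho_+-\mathcal JO)=\mathcal J\bigl(O_s-\mathbb E(O_s)\bigr)-s\,O_sX'\rho_1.
\]
For every $Z$ we have
\[
 \norm{\mathcal JZ}_s^2\leq(1+s)\norm Z^2
 \qquad\text{and}\qquad
 \norm{sZ\rho_1}_s^2\leq s\Tr\bigl[Z\rho_1\rho_+^{-1}\rho_1Z^*\bigr]\leq2s\norm Z^2.
\]
The integrand in~\eqref{eq:variational} is therefore $\lesssim\delta\,(1+s)^{-3}$.
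So $\Delta_\pm\lesssim\delta$, and the claim follows from~\eqref{eq:step1} and~\eqref{eq:step2}.
\end{proof}

\section{Proof of the lower bound}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We first check the norm of~\eqref{eq:example}.
The terms proportional to $g$ act on $n+1$ sites.
Up to constants, they contribute $NgnR^\alpha\leq R^{D+\alpha}r^{-\alpha}=1$ at the origin, $gnr^\alpha=1$ at a site of a cluster, and $Ngnr^\alpha/\abs Q\leq1$ at a site of $Q$.
Hence $\norm\Phi_{\alpha,1}$ is bounded uniformly in $r$.

Sites that do not appear in $H$ are maximally mixed and can be ignored.
Put $\kappa=Ng^2$.
It is of order $r^{-\nu}n^{-3}$, and $\kappa\geq r^{-2\alpha}$ for large $r$.
We assume $\beta\geq1$ and allow constants to depend on $\beta$.

\emph{Reduction to pure states in $B$.}
The $\sigma^3$-eigenvalues $s_0$ at the origin and $\mathbf s=(s_x)_{x\in Q}$ are conserved.
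Write $\bar s=\abs Q^{-1}\sum_xs_x$.
In each cluster, pair every spin configuration with its negative.
This splits the Hilbert space of $Y_i$ into a conserved label $\lambda_i$, the pair, and a qubit.
Let $\ket0$ be the member of the pair with positive magnetization $M_i\geq1$.
On this qubit the Hamiltonian is
\[
 -M_i\,\sigma^3+g\,(s_0+\bar s)\,\sigma^1.
\]
Its eigenvalues are $\pm M_i+O(g^2)$.
So the Gibbs weights of all eigenstates of $H$ differ from their values $p_0$ at $g=0$ by factors $1+O(\kappa)$.

Call an eigenstate \emph{good} if in every cluster $M_i\geq n/2$ and the qubit is in its lower level.
At $g=0$ the cluster spins are independent with mean $\tanh\beta>3/4$.
By Hoeffding's inequality, the other eigenstates have total weight $\lesssim N\e^{-n/32}\leq\kappa^2$.
In a good eigenstate, the vector of the $N$ qubits differs in norm by $O(\kappa)$ from
\[
 \xi=\ket{0\dots0}+(s_0+\bar s)\,u,
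 \qquad
 u=-\sum_{i=1}^N\frac g{2M_i}\ket{1_i},
\]
where $\ket{1_i}$ has only the $i$-th qubit flipped.
Note that $E=\norm u^2$ depends only on $\lambda=(\lambda_i)$ and lies between $\kappa/4n^2$ and $\kappa/n^2$.

Let $\tilde\rho$ be the normalization of
\[
 \sum_{\text{good}}p_0\;\ket{s_0,\mathbf s,\lambda}\bra{s_0,\mathbf s,\lambda}\otimes\ket\xi\bra\xi.
\]
Labelling the purifying system by the eigenstates gives purifications of $\rho$ and $\tilde\rho$ at distance $O(\kappa)$.
By Lemma~\ref{lem:cont},
\begin{equation}\label{eq:reduce}
 I(\tilde\rho)\leq2I(\rho)+O\bigl(\kappa^2\log(1/\kappa)\bigr).
\end{equation}

\emph{The entropies of $\tilde\rho$.}
The unordered pair $\Sigma=\{\mathbf s,-\mathbf s\}$ is a function of the classical system $C$.
By the chain rule, $I(\tilde\rho)\geq I(A:C|B\Sigma)$.
Since $\lambda$ is a classical part of $B$, the right-hand side is an average over $(\lambda,\Sigma)$.
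The weights are at least half of those given by $p_0$ conditioned on the good event.

Fix $(\lambda,\Sigma)$.
What remains of $C$ is a sign $\varsigma$, with $\bar s=\varsigma a$ for a fixed $a\in[-1,1]$.
From now on $B$ denotes the qubits only.
Given both $s_0$ and $\varsigma$, their state is pure.
Up to the common normalization $1+(1+a^2)E$, their states given $s_0$, given $\varsigma$, and given neither are
\[
 \begin{pmatrix}1&s_0\sqrt E\\s_0\sqrt E&(1+a^2)E\end{pmatrix},\qquad
 \begin{pmatrix}1&\varsigma a\sqrt E\\\varsigma a\sqrt E&(1+a^2)E\end{pmatrix},\qquad
 \begin{pmatrix}1&0\\0&(1+a^2)E\end{pmatrix}.
\]
The determinants are $a^2E$, $E$ and $(1+a^2)E$.
If $x$ denotes the determinant, the entropy of such a state is $x\log(\e/x)+O(E^2\log(1/E))$.
Therefore
\begin{align*}
 I(s_0:\varsigma|B)&=I(s_0:\varsigma)+S(B|s_0)+S(B|\varsigma)-S(B)\\
 &\geq E\,\bigl[(1+a^2)\log(1+a^2)-a^2\log a^2\bigr]-O\bigl(E^2\log(1/E)\bigr)\\
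 &\geq a^2E-O\bigl(E^2\log(1/E)\bigr).
\end{align*}

Under $p_0$, the configuration $\mathbf s$ is independent of the clusters and follows the nearest-neighbour Ising model on the cube $Q$ with free boundary conditions.
For $D\geq2$ and $\beta\geq\beta_0$, the Peierls argument~\cite{Pei,Gr} shows that the expectation of $\bar s^2=a^2$ is bounded below uniformly in $r$.
Hence $I(\tilde\rho)\gtrsim\kappa/n^2$ for large $r$.
By~\eqref{eq:reduce}, the same holds for $I(\rho)$, and $\kappa/n^2$ is of order $r^{-\nu}(\log r)^{-5}$.
\end{proof}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{BLMT} A.~Bakshi, A.~Liu, A.~Moitra, and E.~Tang, \emph{A Dobrushin condition for quantum Markov chains: Rapid mixing and conditional mutual information at high temperature}, preprint (2025).

\bibitem{BP} W.~Brown and D.~Poulin, \emph{Quantum Markov networks and commuting Hamiltonians}, arXiv:1206.0755 (2012).

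\bibitem{CV} E.~A.~Carlen and A.~Vershynina, \emph{Recovery map stability for the data processing inequality}, J.~Phys.~A \textbf{53}, 035204 (2020).

\bibitem{CR} C.-F.~Chen and C.~Rouz\'e, \emph{Quantum Gibbs states are locally Markovian}, arXiv:2504.02208 (2025).

\bibitem{EMNY} D.~V.~Else, F.~Machado, C.~Nayak, and N.~Y.~Yao, \emph{Improved Lieb-Robinson bound for many-body Hamiltonians with power-law interactions}, Phys.~Rev.~A \textbf{101}, 022333 (2020).

\bibitem{FR} O.~Fawzi and R.~Renner, \emph{Quantum conditional mutual information and approximate Markov chains}, Commun.~Math.~Phys. \textbf{340}, 575--611 (2015).

\bibitem{FGCG} M.~Foss-Feig, Z.-X.~Gong, C.~W.~Clark, and A.~V.~Gorshkov, \emph{Nearly linear light cones in long-range interacting quantum systems}, Phys.~Rev.~Lett. \textbf{114}, 157201 (2015).

\bibitem{Gl} G.~Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann.~Inst.~Fourier \textbf{13}, 203--210 (1963).

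\bibitem{Gr} R.~B.~Griffiths, \emph{Peierls proof of spontaneous magnetization in a two-dimensional Ising ferromagnet}, Phys.~Rev. \textbf{136}, A437--A439 (1964).

\bibitem{HK} M.~B.~Hastings and T.~Koma, \emph{Spectral gap and exponential decay of correlations}, Commun.~Math.~Phys. \textbf{265}, 781--804 (2006).

\bibitem{JRSWW} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde, and A.~Winter, \emph{Universal recovery maps and approximate sufficiency of quantum relative entropy}, Ann.~Henri Poincar\'e \textbf{19}, 2955--2978 (2018).

\bibitem{KB} K.~Kato and F.~G.~S.~L.~Brand\~ao, \emph{Quantum approximate Markov chains are thermal}, Commun.~Math.~Phys. \textbf{370}, 117--149 (2019).

\bibitem{KYL} A.~D.~Kim, T.~H.~Yang, and J.~Y.~Lee, \emph{High-temperature Gibbs states are uniformly Markovian and trivial}, arXiv:2611.26626 (2026).

\bibitem{Ku} T.~Kuwahara, \emph{Clustering of conditional mutual information and quantum Markov structure at arbitrary temperatures}, arXiv:2407.05835 (2024).

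\bibitem{MKN} T.~Matsuta, T.~Koma, and S.~Nakamura, \emph{Improving the Lieb-Robinson bound for long-range interactions}, Ann.~Henri Poincar\'e \textbf{18}, 519--528 (2017).

\bibitem{Pei} R.~Peierls, \emph{On Ising's model of ferromagnetism}, Math.~Proc.~Cambridge Philos.~Soc. \textbf{32}, 477--481 (1936).

\bibitem{Pe} D.~Petz, \emph{Sufficient subalgebras and the relative entropy of states of a von Neumann algebra}, Commun.~Math.~Phys. \textbf{105}, 123--131 (1986).

\bibitem{RSCA} P.~Rosa-Ruiz, M.~Scandi, \'A.~Capel, and \'A.~M.~Alhambra, \emph{Static features from mixing in short- and long-range Lindbladians: Markov property and correlations}, arXiv:2606.28054 (2026).

\bibitem{SBT} D.~Sutter, M.~Berta, and M.~Tomamichel, \emph{Multivariate trace inequalities}, Commun.~Math.~Phys. \textbf{352}, 37--58 (2017).

\bibitem{TW} S.~Teufel and T.~Wessel, \emph{Lieb-Robinson bounds, automorphic equivalence and LPPL for long-range interacting fermions}, arXiv preprint (2025).

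\bibitem{Wi} A.~Winter, \emph{Tight uniform continuity bounds for quantum entropies: conditional entropy, relative entropy distance and energy constraints}, Commun.~Math.~Phys. \textbf{347}, 291--313 (2016).

\bibitem{Ya} T.~H.~Yang, \emph{Improved estimate of local Markovianity for quantum Gibbs states}, arXiv:2609.38007 (2026).

\end{thebibliography}

\end{document}
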